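\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=150mm,textheight=220mm,centering]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ee}[1]{\mathrm{e}^{#1}}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Redundancy four in STFT phase retrieval]{Redundancy Four Is Necessary for Multi-window STFT Phase Retrieval with Generic Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
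\keywords{Phase retrieval; short-time Fourier transform; necessary density condition; Bargmann--Fock space; Beurling density}
\subjclass[2020]{94A20, 42C15, 30H20}

\begin{document}

\begin{abstract}
We study how many magnitude samples of short-time Fourier transforms are needed to determine every signal in $L^2(\bbR)$ up to a global phase. Let $\Lambda$ be any lattice and let $N\ge2$ satisfy $N D(\Lambda)<4$. We prove that phase retrieval on $\Lambda$ fails for an open and dense set of $N$-tuples of windows, both in Feichtinger's algebra and in the Schwartz class. For even $N$, the same holds on every separated set, with the upper Beurling density. The failure is stable: it persists when the windows are perturbed independently at each sampling point. In this form the constant $4$ is optimal, because above it arbitrarily small perturbations of this kind restore uniqueness.
\end{abstract}

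\maketitle

\section{Introduction and Main Results}\label{sec:intro}

Phase retrieval is the problem of determining a signal from the magnitudes of linear measurements. In $\bbC^M$, the number of measurements required is known up to lower order terms. A generic family of $4M-4$ vectors suffices \cite{CEHV}, and every family that suffices has at least $4M-O(\log M)$ vectors \cite{HMW}. So the loss of the phase costs a factor of four. This paper concerns the corresponding lower bound for the short-time Fourier transform (STFT).

The STFT of $f\in L^2(\bbR)$ with window $g\in L^2(\bbR)$ is
\[
V_gf(x,\omega)=\int_{\bbR}f(t)\overline{g(t-x)}\ee{-2\pi it\omega}\rmd t,
\qquad (x,\omega)\in\bbR^2 .
\]
We write $f\sim\tilde f$ if $\tilde f=\tau f$ for some $\tau$ in the unit circle $\bbT$. Windows $g_1,\dots,g_N$ are said to \emph{do phase retrieval on} $\Lambda\subset\bbR^2$ if, for all $f,\tilde f\in L^2(\bbR)$,
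\begin{equation}\label{eq:pr}
\bigl(|V_{g_j}f(\lambda)|=|V_{g_j}\tilde f(\lambda)|,\quad\forall\lambda\in\Lambda,\ 1\le j\le N\bigr)\implies f\sim\tilde f .
\end{equation}
A set is $d$-separated if distinct points are at distance at least $d$, and separated if this holds for some $d>0$. Its upper Beurling density is
\[
D^+(\Lambda)=\limsup_{r\to\infty}\sup_{z\in\bbR^2}\frac{\#(\Lambda\cap(z+[-r,r]^2))}{4r^2}.
\]
For $\Lambda=z+A\bbZ^2$ it equals $D(\Lambda)=1/|\det A|$. We call $N D^+(\Lambda)$ the \emph{redundancy}.

Grohs and Liehr \cite{GL} showed that one window never does phase retrieval on a lattice. Grohs, Liehr, and Rathmair \cite{GLR} found four windows that do so on all lattices of density at least $4$. Sun and Zhou \cite{SZ} lowered this density to $2$, which is redundancy $8$. They also proved that density $2$ is necessary on rectangular lattices for windows in the span of the first two Hermite functions. Off lattices, one Gaussian window suffices on suitable sets of any density greater than $12$ \cite{GLR2}, and also on suitable separated sets \cite{DGLT}.

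These results leave open how small the redundancy can be when both the windows and the sampling set may be chosen. The counterexamples in \cite{GL,SZ} rely on special symmetries. The classical method of splitting the measurements into two incomplete families \cite{BCE} stops at redundancy $2$. The proof in \cite{HMW} is topological and does not say where its counterexamples are concentrated, so they may tend weakly to zero as $M\to\infty$. Moreover, in infinite dimensions the frames that fail are dense at every redundancy \cite{CCD}. A threshold can therefore be detected only by failure on \emph{open} sets.

To state our results, let $h_0(t)=2^{1/4}\ee{-\pi t^2}$ and $V=V_{h_0}$. Feichtinger's algebra $M^1$ consists of all $g\in L^2(\bbR)$ with $\|g\|_{M^1}=\|Vg\|_1<\infty$. We also allow the windows to vary with the sampling point. Let $\mathcal X(\Lambda,N)$ be the Banach space of families $\mathbf g=(g_{\lambda,j})_{\lambda\in\Lambda,\,1\le j\le N}$ with
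\begin{equation}\label{eq:norm}
\|\mathbf g\|=\int_{\bbR^2}\sup_{\lambda,j}|Vg_{\lambda,j}(z)|\rmd z<\infty .
\end{equation}
Such a family does phase retrieval if \eqref{eq:pr} holds with $g_{\lambda,j}$ in place of $g_j$. Each $N$-tuple in $(M^1)^N$ is regarded as a family that does not depend on $\lambda$.

\begin{definition}
A family $\mathbf g\in\mathcal X(\Lambda,N)$ \emph{fails stably} if there is $\kappa>0$ such that no family $\mathbf g'$ with $\|\mathbf g'-\mathbf g\|<\kappa$ does phase retrieval.
\end{definition}

Our first result applies to every lattice.

\begin{theorem}\label{thm:lattice}
Let $\Lambda=z+A\bbZ^2$ with $z\in\bbR^2$ and $A\in\mathrm{GL}_2(\bbR)$, and let $N\ge2$. If
\[
N D(\Lambda)<4,
\]
then the $N$-tuples that fail stably on $\Lambda$ form an open and dense subset of $(M^1)^N$. The same is true in $\mathcal S(\bbR)^N$.
\end{theorem}

Together with \cite{GL}, this shows that, for every $N$, the windows that do phase retrieval on a lattice with redundancy below four are nowhere dense. For arbitrary sampling sets we obtain the following.

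\begin{theorem}\label{thm:separated}
Let $\Lambda$ be separated. Suppose that $N$ is even and $N D^+(\Lambda)<4$, or that $N$ is odd and $(N+1)D^+(\Lambda)<4$. Then the $N$-tuples that fail stably on $\Lambda$ form an open and dense subset of $(M^1)^N$, and also of $\mathcal S(\bbR)^N$.
\end{theorem}

In the space $\mathcal X(\Lambda,N)$, parity plays no role and there is a sharp transition.

\begin{theorem}\label{thm:critical}
Let $\Lambda$ be separated and let $N\ge1$.
\begin{enumerate}
\item If $N D^+(\Lambda)<4$, then the families that fail stably form an open and dense subset of $\mathcal X(\Lambda,N)$.
\item If $N D^+(\Lambda)>4$, then the families that do phase retrieval form a dense $G_\delta$ subset of $\mathcal X(\Lambda,N)$. In particular, no family fails stably.
\end{enumerate}
\end{theorem}

Part (2) shows that the constant $4$ in Theorems~\ref{thm:lattice} and~\ref{thm:separated} cannot be increased. We stress that these two theorems concern generic windows. They do not exclude an exceptional $N$-tuple that does phase retrieval with redundancy below four. Also, the uniqueness in part (2) uses windows that vary with the sampling point.

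The proofs use no finite-dimensional lower bound. Instead we perturb the windows so that two real equations behave like one complex equation of the form $XY=0$. Such an equation is solved by one zero of one of two signals, and the solution survives perturbation. Each of the two signals can have zeros of any density below $1$. This accounts for the number $4=2\cdot2$.

The signals are built from entire functions by two standard devices of potential theory. We subtract local averages of point masses, as in \cite{BO}, and we replace a measure by atoms with the same low moments, as in \cite{MMO}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:criterion} constructs signals with prescribed zeros and proves a criterion for stable failure. Section~\ref{sec:density} verifies the criterion under the density conditions above. Section~\ref{sec:sharp} proves optimality.

\section{Preliminaries and notations}\label{sec:prelim}

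We identify $(x,\omega)$ with $x+i\omega\in\bbC$. The open disk with center $z$ and radius $r$ is $B_r(z)$, and $\rmd z$ is planar Lebesgue measure. Beurling densities do not change if squares are replaced by disks. The facts in Section~\ref{sub:tf} can be found in \cite[Chapter~3]{Gro}.

\subsection{Time-frequency shifts and the Bargmann--Fock space}\label{sub:tf}
For $z=x+i\omega$, put $U_zg(t)=\ee{2\pi i\omega t}g(t-x)$. Then $V_gf(z)=\langle f,U_zg\rangle$ and
\begin{equation}\label{eq:comp}
U_zU_\zeta=\ee{-2\pi i\re z\,\im\zeta}\,U_{z+\zeta},\qquad
|V(U_\zeta h_0)(z)|=\ee{-\pi|z-\zeta|^2/2}.
\end{equation}
The map $V$ is an isometry from $L^2(\bbR)$ into $L^2(\bbC)$, and $g=\int Vg(z)U_zh_0\rmd z$. Hence
\begin{equation}\label{eq:conv}
|V_gf(\lambda)|\le\int_\bbC|Vf(\lambda+z)|\,|Vg(z)|\rmd z .
\end{equation}
The Bargmann transform $\mathcal B$ maps $L^2(\bbR)$ onto the space of entire functions $F$ with $F\ee{-\pi|z|^2/2}\in L^2(\bbC)$, and $|Vf(z)|=|\mathcal Bf(\overline z)|\ee{-\pi|z|^2/2}$. Applying this to $\overline{F(\overline z)}$, we see that for each such $F$ there is $f\in L^2(\bbR)$ with
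\begin{equation}\label{eq:fock}
|Vf(z)|=|F(z)|\ee{-\pi|z|^2/2},\qquad z\in\bbC .
\end{equation}

\subsection{Families of windows}
It is convenient to consider any countable family of points $(\lambda_\iota)_{\iota\in I}$, with repetitions allowed, and windows $\mathbf g=(g_\iota)_{\iota\in I}$. The measurements are $|V_{g_\iota}f(\lambda_\iota)|$. The norm \eqref{eq:norm} and stable failure are defined as before. Stable failure is preserved when some indices are deleted. It is an open condition by definition, so only density has to be proved in the theorems on stable failure.

We call a family $\boldsymbol\gamma=(\gamma_\iota)$ \emph{truncated} if there is $R_0>0$ such that
\[
\gamma_\iota=\int_{B_{R_0}(0)}k_\iota(z)U_zh_0\rmd z,\qquad\sup_\iota\|k_\iota\|_\infty<\infty .
\]
For such a family there is a constant $B$ with
\begin{equation}\label{eq:local}
|V_{\gamma_\iota}f(\lambda)|\le B\sup_{B_{R_0}(\lambda)}|Vf|,\qquad \iota\in I,\ \lambda\in\bbC .
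\end{equation}

\begin{lemma}\label{lem:trunc}
Let $\|\mathbf g\|<\infty$ and $g_\iota^R=\int_{B_R(0)}Vg_\iota(z)U_zh_0\rmd z$. Then $\mathbf g^R$ is truncated, and $\|\mathbf g-\mathbf g^R\|\to0$ as $R\to\infty$. If $g_\iota\in\mathcal S(\bbR)$, then $g_\iota^R\to g_\iota$ in $\mathcal S(\bbR)$.
\end{lemma}

\begin{proof}
Let $K=\sup_\iota|Vg_\iota|$. By \eqref{eq:conv}, $\|Vg_\iota\|_\infty\le\|K\|_1$. By \eqref{eq:comp}, $|V(g_\iota-g_\iota^R)|$ is at most the convolution of $K1_{\{|z|\ge R\}}$ with $\ee{-\pi|z|^2/2}$, which tends to $0$ in $L^1$. If $g_\iota\in\mathcal S(\bbR)$, then $Vg_\iota$ decays rapidly, while each Schwartz seminorm of $U_zh_0$ grows polynomially in $z$.
\end{proof}

\subsection{Two known results}
The following are needed only in Section~\ref{sec:sharp}. The first is in \cite[Theorem~7.5.3 and Section~13.5]{Gro}, and the second is in \cite{CEHV}.

\begin{proposition}\label{prop:frame}
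For $0<\alpha<1$ there is $\tilde h\in\mathcal S(\bbR)$ such that $f=\sum_{\zeta\in\alpha\bbZ^2}\langle f,U_\zeta\tilde h\rangle U_\zeta h_0$ for all $f\in L^2(\bbR)$.
\end{proposition}

\begin{proposition}\label{prop:cehv}
If $M\ge2$ and $m\ge4M-4$, then the $m$-tuples of vectors that do phase retrieval in $\bbC^M$ are dense in $(\bbC^M)^m$.
\end{proposition}

\section{Prescribed zeros and a criterion for stable failure}\label{sec:criterion}

We use the familiar identity $|a+b|^2-|a-b|^2=4\re(a\overline b)$. It shows that phase retrieval fails as soon as there are linearly independent $f^0,f^1\in L^2(\bbR)$ with
\begin{equation}\label{eq:orth}
\re\Bigl(V_{g_\iota}f^0(\lambda_\iota)\,\overline{V_{g_\iota}f^1(\lambda_\iota)}\Bigr)=0,\qquad\forall\iota\in I .
\end{equation}
Indeed, $f^0+f^1$ and $f^0-f^1$ then have the same measurements and are not equivalent.

The first lemma provides a square-integrable envelope adapted to a given perturbation of the windows.

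\begin{lemma}\label{lem:envelope}
Let $\beta,\kappa>0$, and let $K\ge0$ satisfy $\|K\|_1\le\kappa$. There is a smooth positive $w\in L^2(\bbC)$ with $|\nabla\log w|\le\beta$, $|\Delta\log w|\le\beta$, and
\[
\int_\bbC K(z)w(\lambda+z)\rmd z\le15\kappa\,w(\lambda),\qquad\forall\lambda\in\bbC .
\]
\end{lemma}

\begin{proof}
The operator $Sw(\lambda)=\kappa^{-1}\int K(z)w(\lambda+z)\rmd z$ is a contraction on $L^2$ and on $L^\infty$. For $0<b\le1$, put $w_1=\sum_{m\ge0}2^{-m}S^m(\ee{-b|\cdot|})$. Then $w_1\in L^2$ and $Sw_1\le2w_1$. The inequality $w(z)\le\ee{b|z-\zeta|}w(\zeta)$ is preserved by $S$ and by sums, so $\log w_1$ is $b$-Lipschitz.

Let $\chi$ be a smooth probability density supported in the unit disk, and define $\log w=(\log w_1)*\chi$. Then $|\log w-\log w_1|\le1$, so $Sw\le2\ee2w\le15w$. Also $|\nabla\log w|\le b$ and $|\Delta\log w|\le b\|\nabla\chi\|_1$. It remains to take $b$ small.
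\end{proof}

The next lemma gives a signal of prescribed size. Its STFT takes prescribed small values on one set and stays large on another. It is important that the constant does not depend on $\psi$.

\begin{lemma}\label{lem:zeros}
Let $d>0$, $r\ge1$, and $0<\theta<\Theta$. There is $C\ge1$ with the following property. Let $Z\subset Y\subset\bbC$, where $Y$ is $d$-separated. Let $\psi\colon\bbC\to\bbR$ have locally Lipschitz gradient and satisfy $\ee\psi\in L^2(\bbC)$. Assume that
\begin{equation}\label{eq:surplus}
\theta\le m(z):=1+\frac{\Delta\psi(z)}{2\pi}-\frac{\#(Z\cap B_r(z))}{\pi r^2}\le\Theta\qquad\text{a.e.}
\end{equation}
Then to each $s=(s_a)_{a\in Z}$ with $|s_a|\le1/C$ one can assign $f_s\in L^2(\bbR)$ such that
\begin{enumerate}
\item $|Vf_s|\le C\ee\psi$ on $\bbC$;
\item $Vf_s(a)=s_a\ee{\psi(a)}$ for $a\in Z$;
\item $|Vf_s|\ge\ee\psi/C$ on $Y\setminus Z$;
\item $s\mapsto f_s$ is continuous from the product topology to $L^2(\bbR)$.
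\end{enumerate}
\end{lemma}

\begin{proof}
All constants in this proof depend only on $d,r,\theta,\Theta$. For $a\in Z$, let
\[
\Phi_a(z)=\log|z-a|-\frac1{\pi r^2}\int_{B_r(a)}\log|z-\zeta|\rmd\zeta .
\]
This function vanishes outside $B_r(a)$, and it differs from $\log\min(1,|z-a|)$ by a bounded amount.

Cut each strip $\{n\le\im z<n+1\}$, $n\in\bbZ$, into rectangles $Q$ of height $1$ with $\int_Qm=3$. Their widths lie between $3/\Theta$ and $3/\theta$. Let $z_Q$ be the center of mass of $m1_Q$, and put
\[
q_Q(z)=(z-z_Q)^3-\frac{z-z_Q}2\int_Q(\zeta-z_Q)^2m(\zeta)\rmd\zeta-b_Q,\qquad|b_Q|\le1 .
\]
The roots $\nu_1,\nu_2,\nu_3$ of $q_Q$ lie within a bounded distance of $z_Q$. By Newton's identities,
\begin{equation}\label{eq:moments}
\sum_{l=1}^3(\nu_l-z_Q)^k=\int_Q(\zeta-z_Q)^km(\zeta)\rmd\zeta,\qquad k=0,1,2 .
\end{equation}
Only boundedly many points of $Y$ lie near $z_Q$. For each such point $y$, the condition $|q_Q(y)|\ge c$ excludes a disk of radius $c$ for $b_Q$. Taking $c$ small, we can therefore choose $b_Q$ so that the roots stay at a distance from $Y$ that is bounded below. Set
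\[
\Phi_Q(z)=\log|q_Q(z)|-\int_Q\log|z-\zeta|\,m(\zeta)\rmd\zeta .
\]
Expanding the logarithm for large $|z-z_Q|$ and using \eqref{eq:moments}, we obtain, for all $z$,
\[
\Phi_Q(z)=\sum_{l=1}^3\log\min(1,|z-\nu_l|)+O\bigl((1+|z-z_Q|)^{-3}\bigr).
\]
The error terms have a bounded sum over $Q$.

Let $\mathcal N$ consist of $Z$ and the roots of all $q_Q$, counted with multiplicity. By \eqref{eq:surplus}, the function $\frac\pi2|z|^2+\psi+\sum_a\Phi_a+\sum_Q\Phi_Q$ has distributional Laplacian $2\pi\sum_{\nu\in\mathcal N}\delta_\nu$. Hence it equals $\log|F|$ for an entire function $F$ with zero set $\mathcal N$, and
\begin{equation}\label{eq:size}
|F(z)|\ee{-\pi|z|^2/2}\asymp\ee{\psi(z)}\prod_{\nu\in\mathcal N}\min(1,|z-\nu|).
\end{equation}
Each unit disk contains boundedly many points of $\mathcal N$. So \eqref{eq:fock} gives a signal $f_*$ with $|Vf_*|\lesssim\ee\psi$ on $\bbC$, $Vf_*=0$ on $Z$, and $|Vf_*|\gtrsim\ee\psi$ on $Y\setminus Z$.

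For $a\in Z$, let $\nu_1,\nu_2$ be two of the roots attached to the rectangle that contains $a$. Apply \eqref{eq:fock} and \eqref{eq:size} to the entire function $F(z)/((z-a)(z-\nu_1)(z-\nu_2))$. After multiplication by a constant of modulus $\asymp1$, we get a signal $f_a$ with
\[
Vf_a(a)=\ee{\psi(a)},\qquad Vf_a=0\text{ on }Z\setminus\{a\},\qquad|Vf_a(z)|\lesssim\frac{\ee{\psi(z)}}{(1+|z-a|)^3}.
\]
Put $f_s=f_*+\sum_as_af_a$. Since $\sum_{a\in Z}(1+|z-a|)^{-3}$ is bounded, dominated convergence shows that the series converges in $L^2(\bbR)$ and that (4) holds. Properties (1)--(3) hold when $C$ is large.
\end{proof}

We now describe the perturbation of the windows. To each window we add small Gaussians placed at distance about $\mu$ to the right and to the left. If $|Vf^0|$ grows rapidly to the right, then $f^0$ responds mainly to the right-hand Gaussians. If $|Vf^1|$ grows rapidly to the left, then $f^1$ responds mainly to the left-hand ones.

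We let two windows share their Gaussians, with a relative factor $i$ on one side. The two equations in \eqref{eq:orth} then approximate the real and imaginary parts of
\[
Vf^0(a^++\mu)\,\overline{Vf^1(a^--\mu)}=0 .
\]
Each window also receives private Gaussians, which are used where this approximation breaks down. The following definition records the required geometry.

\begin{definition}\label{def:scheme}
Let $d>0$, $r\ge1$, $0<\theta<1/4$, and $T>0$. A \emph{pairing scheme} with parameters $(d,r,\theta,T)$ for $(\lambda_\iota)_{\iota\in I}$ consists of the following data:
\begin{itemize}
\item a $d$-separated set $\mathcal A\subset\bbC$, and a bounded $v\in C^2(\bbR)$ with $|v''|\le2\pi\theta$;
\item a partition of $I$ into \emph{blocks}, each of which is a single index or a pair and carries a sign $+$ or $-$;
\item for each $\iota$ and each sign $\sigma$, a set $A_\iota^\sigma\subset\mathcal A$ of two or three points, and numbers $c_\iota^\sigma(a)\in\bbT$ for $a\in A_\iota^\sigma$;
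\item for each $\iota$, a \emph{private point} $p_\iota\in A_\iota^+\cap A_\iota^-$.
\end{itemize}
These data must satisfy the following conditions.
\begin{enumerate}
\item[(S1)] There is $R\ge1$ with $A_\iota^\pm\subset B_R(\lambda_\iota)$ for all $\iota$. For each block $J$, all points of the sets $A_\iota^\pm$, $\iota\in J$, have the same real part $x_J$.
\item[(S2)] $p_\iota\notin A_{\iota'}^+\cup A_{\iota'}^-$ for $\iota'\ne\iota$.
\item[(S3)] For each pair $J$ and each sign $\sigma$, there is a point $a_J^\sigma$ that belongs to $A_\iota^\sigma$ exactly when $\iota\in J$. It satisfies
\[
v(\im b)\le v(\im a_J^\sigma)-T,\qquad\iota\in J,\ b\in A_\iota^\sigma\setminus\{a_J^\sigma,p_\iota\}.
\]
The two numbers $c_\iota^+(a_J^+)\overline{c_\iota^-(a_J^-)}$, $\iota\in J$, have quotient $\pm i$.
\item[(S4)] Let $Z^\sigma$ be the union of the sets $\{a_J^\sigma\}$ over the pairs $J$ of sign $\sigma$ and of the sets $A_\iota^\sigma$ over the single indices $\iota$ of sign $\sigma$. Then every disk of radius $r$ contains at most $(1-4\theta)\pi r^2$ points of $Z^\sigma$, for each sign $\sigma$.
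\end{enumerate}
\end{definition}

Given a scheme, put $\delta=\ee{-T-2\|v\|_\infty}$. Let $\delta_\iota(p_\iota)=\delta$, and let $\delta_\iota(a)=1$ for $a\ne p_\iota$. For $\mu>0$, define $\boldsymbol\phi^\mu=(\phi^\mu_\iota)$ by
\begin{equation}\label{eq:phi}
U_{\lambda_\iota}\phi^\mu_\iota=\sum_{\sigma=\pm}\ \sum_{a\in A_\iota^\sigma}\delta_\iota(a)\,c_\iota^\sigma(a)\,U_{a+\sigma\mu}h_0 .
\end{equation}
By \eqref{eq:comp} and (S1), $\|\boldsymbol\phi^\mu\|$ is bounded in $\mu$.

\begin{theorem}\label{thm:criterion}
Given $d,r,\theta$, there is $T$ with the following property. For every pairing scheme with parameters $(d,r,\theta,T)$ and every truncated family $\boldsymbol\gamma$, the family $\boldsymbol\gamma+\ee{-\mu}\boldsymbol\phi^\mu$ fails stably for all sufficiently large $\mu$.
\end{theorem}

\begin{proof}
Choose $P\ge1$ such that every $d$-separated set has at most $P\pi r^2/2$ points in each disk of radius $r$. Let $C$ be the constant of Lemma~\ref{lem:zeros} for the parameters $\min(d,1)$, $r$, $\theta$, and $\Theta=P+2$. Define $T$ by
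\begin{equation}\label{eq:T}
\ee{-T}=\frac1{100C^2}.
\end{equation}
The numbers $\mu\ge2r$ and $\kappa>0$ will be fixed in Step 3. Let
\[
\mathbf g=\boldsymbol\gamma+\ee{-\mu}\boldsymbol\phi^\mu+\boldsymbol\rho,\qquad\|\boldsymbol\rho\|<\kappa .
\]
We construct linearly independent signals $f^0,f^1$ satisfying \eqref{eq:orth}.

\medskip\noindent\textbf{Step 1: The sizes of the two signals.}

Put $L=4\mu(1+P/\theta)$. Let $u$ be the even, $2L$-periodic $C^1$ function with $u(0)=u'(0)=0$ and
\[
u''=2\pi P\ \text{ on }(0,4\mu),\qquad u''=-2\pi\theta\ \text{ on }(4\mu,L).
\]
The choice of $L$ gives $u'(L)=0$. On $[0,L]$ we have $2\pi\theta\min(x,L-x)\le u'(x)\le8\pi P\mu$. Hence $u$ increases on $[0,L]$, and
\begin{equation}\label{eq:gain}
u(x+\mu)-u(x)\ge\theta\mu^2,\qquad0\le x\le L-\mu .
\end{equation}
Let $w$ be given by Lemma~\ref{lem:envelope} for $K=\sup_\iota|V\rho_\iota|$ and $\beta=\min(\theta,1/(2R))$. For $n=0,1$, define
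\[
\psi_n(z)=u(\re z-nL)+v(\im z)+\log w(z),\qquad W_n=\ee{\psi_n}\in L^2(\bbC).
\]

For a block $J$, let $\xi_{J,n}\in[-L,L)$ be congruent to $x_J-nL$ modulo $2L$. Let $\sigma_{J,n}=+$ if $\xi_{J,n}\ge0$, and $\sigma_{J,n}=-$ otherwise. This is the direction in which $u(\cdot-nL)$ increases at $x_J$. We have
\[
\sigma_{J,0}=-\sigma_{J,1},\qquad|\xi_{J,0}|+|\xi_{J,1}|=L .
\]
Call $J$ \emph{central} if $|\xi_{J,n}|\le2\mu$ for some $n$, and call this $n$ its \emph{owner}. If $J$ is not central, its owner is the $n$ for which $\sigma_{J,n}$ is the sign of $J$. A pair that is not central is called \emph{regular}.

\medskip\noindent\textbf{Step 2: The zeros of the two signals.}

Fix $n$. For each block $J$ owned by $n$, with $\sigma=\sigma_{J,n}$, we put the following points into a set $Z_n$.
\begin{enumerate}
\item[(a)] If $J$ is a regular pair, we take $a_J^\sigma+\sigma\mu$ and call it a \emph{control point}.
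\item[(b)] Otherwise we take $A_\iota^\sigma+\sigma\mu$ for each $\iota\in J$, and we call $p_\iota+\sigma\mu$ a control point. If $|\xi_{J,n}|<\mu/2$, we also take $A_\iota^{-\sigma}-\sigma\mu$.
\end{enumerate}
Let $Y_n$ consist of the point $(n+1)L$ and, for both signs $\sigma$, of all points of $\mathcal A+\sigma\mu$ whose real part lies in
\[
nL+\sigma[\mu/2,L-\mu]+2L\bbZ .
\]
These intervals are at distance at least $\mu$ from each other and from $(n+1)L$. So $Y_n$ is $\min(d,1)$-separated, and the real part of each of its points other than $(n+1)L$ determines the sign $\sigma$. Also $Z_n\subset Y_n$.

By (S2) and (S3), each control point occurs only once in the list (a), (b). By (S3),
\begin{equation}\label{eq:free}
a_J^{\sigma}+\sigma\mu\in Y_n\setminus Z_n,\qquad\sigma=\sigma_{J,n},
\end{equation}
for every regular pair $J$ owned by $1-n$.

We check \eqref{eq:surplus} for $\psi_n$ and $Z_n$. The functions $v$ and $\log w$ together contribute at most $2\theta$ to $|\Delta\psi_n|/2\pi$. Suppose first that $\re z$ is within $4\mu$ of $nL+2L\bbZ$. Since $Z_n$ lies in two translates of $\mathcal A$,
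\[
m(z)\ge1+P-2\theta-P\ge\theta .
\]
For all other $z$, the disk $B_r(z)$ contains no point of $Z_n$ coming from a central block, and $Z_n\cap B_r(z)$ lies in one of the sets $Z^\sigma+\sigma\mu$. So (S4) gives
\[
m(z)\ge1-\theta-2\theta-(1-4\theta)=\theta .
\]
Clearly $m\le P+2$. Thus Lemma~\ref{lem:zeros} applies, with the constant $C$ fixed above.

Let $\mathcal K$ be the set of sequences $s=(s_q)$ with $|s_q|\le1/C$, indexed by the disjoint union of the control points of $Z_0$ and $Z_1$. Extend $s$ by zero to the remaining points of $Z_0$ and $Z_1$. We obtain signals $f^0,f^1$, depending continuously on $s\in\mathcal K$, such that
\begin{equation}\label{eq:signals}
|Vf^n|\le CW_n\ \text{on }\bbC,\qquad Vf^n(q)=s_qW_n(q)\ \text{on }Z_n,\qquad|Vf^n|\ge W_n/C\ \text{on }Y_n\setminus Z_n .
\end{equation}

\medskip\noindent\textbf{Step 3: Each signal responds to one side only.}

In this step, $C'$ denotes constants that do not depend on $\mu,\kappa,\boldsymbol\rho,s$, or the index $\iota$. Put $m_\iota(f)=\ee\mu V_{g_\iota}f(\lambda_\iota)$. Let $\iota\in J$. Let $n$ be the owner of $J$ or, if $J$ is a regular pair, either of $0$ and $1$. Write $\xi=\xi_{J,n}$ and $\sigma=\sigma_{J,n}$, so that $|\xi|\le L-2\mu$. Define $E_{\iota,n}$ by
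\begin{equation}\label{eq:expand}
m_\iota(f^n)=\sum_{a\in A_\iota^\sigma}\delta_\iota(a)\,\overline{c_\iota^\sigma(a)}\,Vf^n(a+\sigma\mu)+E_{\iota,n}.
\end{equation}
Let $H=\ee{u(\xi)}w(\lambda_\iota)$. By \eqref{eq:gain},
\[
W_n(a+\sigma\mu)\ge\ee{\theta\mu^2-\mu}H/C',\qquad a\in A_\iota^\sigma .
\]
The error $E_{\iota,n}$ has three parts.
\begin{itemize}
\item The contribution of $\gamma_\iota$ is at most $C'\ee{C'\mu}H$, by \eqref{eq:local}, \eqref{eq:signals}, and $|u'|\le8\pi P\mu$.
\item The terms of sign $-\sigma$ in \eqref{eq:phi} contribute $0$ if $|\xi|<\mu/2$, by (b). Otherwise $u(\xi-\sigma\mu)\le u(\xi)$, and they contribute at most $C'\ee\mu H$.
\item The contribution of $\rho_\iota$ is at most $C'\kappa\,\ee{\mu+u(L)}H$, by \eqref{eq:conv}, Lemma~\ref{lem:envelope}, and $0\le u\le u(L)$.
\end{itemize}
For every sufficiently large $\mu$ we can therefore fix $\kappa>0$, independent of $\boldsymbol\rho$, such that
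\begin{equation}\label{eq:error}
|E_{\iota,n}|\le\delta^2\,W_n(a+\sigma\mu),\qquad\forall a\in A_\iota^\sigma .
\end{equation}
We also require $\ee{\theta\mu^2}>C^2$.

\medskip\noindent\textbf{Step 4: Solution of the equations.}

We define a map $s\mapsto t$ of $\mathcal K$ into itself. Let $J$ be a block with owner $n$, and let $\sigma=\sigma_{J,n}$.

Suppose first that $J$ is not a regular pair. Let $\iota\in J$ and $q=p_\iota+\sigma\mu$. By (b), only the private point contributes to the sum in \eqref{eq:expand}. Hence
\[
m_\iota(f^n)=\delta\,\overline{c_\iota^\sigma(p_\iota)}\,W_n(q)\,(s_q+\varepsilon_\iota),\qquad|\varepsilon_\iota|\le\delta\le1/C .
\]
Set $t_q=-\varepsilon_\iota$. If $t_q=s_q$, then $m_\iota(f^n)=0$, so \eqref{eq:orth} holds for $\iota$.

Now let $J=\{\iota,\iota'\}$ be a regular pair. Put $q=a_J^\sigma+\sigma\mu$ and $q'=a_J^{-\sigma}-\sigma\mu$. For $b\in A_\iota^\sigma\setminus\{a_J^\sigma\}$, we have
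\[
\delta_\iota(b)W_n(b+\sigma\mu)\le\ee{1-T}W_n(q).
\]
Indeed, $b$ and $a_J^\sigma$ have the same real part, $\log w$ changes by at most $1$ between their translates, and $v$ is controlled by (S3) or by the definition of $\delta$. There are at most two such points $b$. The same estimate holds with $1-n,-\sigma,q'$ in place of $n,\sigma,q$. Using \eqref{eq:free}--\eqref{eq:error} and \eqref{eq:T}, we obtain
\begin{align*}
m_\iota(f^n)&=\overline{c_\iota^\sigma(a_J^\sigma)}\,W_n(q)\,(s_q+\varepsilon_\iota),&|\varepsilon_\iota|&\le7C\ee{-T}\le\frac1{10C},\\
m_\iota(f^{1-n})&=\overline{c_\iota^{-\sigma}(a_J^{-\sigma})}\,Vf^{1-n}(q')\,(1+\varepsilon'_\iota),&|\varepsilon'_\iota|&\le7C^2\ee{-T}\le\frac1{10},
\end{align*}
and likewise for $\iota'$. Thus \eqref{eq:orth} holds for $\iota$ exactly when $\re((s_q+\varepsilon_\iota)\overline{\zeta_\iota})=0$, where
\[
\zeta_\iota=c_\iota^\sigma(a_J^\sigma)\,\overline{c_\iota^{-\sigma}(a_J^{-\sigma})}\,Vf^{1-n}(q')\,(1+\varepsilon'_\iota)\ne0 .
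\]
By (S3), $\zeta_\iota/\zeta_{\iota'}=\pm i(1+\varepsilon'_\iota)/(1+\varepsilon'_{\iota'})$. So the sine of the angle between $\zeta_\iota$ and $\zeta_{\iota'}$ is at least $1/2$. The real linear system
\[
\re\bigl((t_q+\varepsilon_\iota)\overline{\zeta_\iota}\bigr)=0,\qquad\re\bigl((t_q+\varepsilon_{\iota'})\overline{\zeta_{\iota'}}\bigr)=0
\]
therefore has a unique solution $t_q\in\bbC$, and $|t_q|\le2(|\varepsilon_\iota|+|\varepsilon_{\iota'}|)\le1/C$. If $t_q=s_q$, then \eqref{eq:orth} holds for $\iota$ and $\iota'$.

We have now defined $t_q$ at every control point. By Lemma~\ref{lem:zeros}(4), each $t_q$ is a continuous function of $s$. The set $\mathcal K$ is convex and compact in the product topology. The Schauder--Tychonoff theorem gives a fixed point, and the corresponding signals satisfy \eqref{eq:orth}.

\medskip\noindent\textbf{Step 5: Linear independence.}

Since $(n+1)L\in Y_n\setminus Z_n$, the estimates \eqref{eq:signals} give
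\begin{align*}
|Vf^0(L)\,Vf^1(2L)|&\ge C^{-2}\ee{2u(L)+2v(0)}w(L)w(2L),\\
|Vf^0(2L)\,Vf^1(L)|&\le C^2\ee{2v(0)}w(L)w(2L).
\end{align*}
As $\ee{u(L)}\ge\ee{\theta\mu^2}>C^2$, these two products are different. Hence $f^0$ and $f^1$ are linearly independent, and $\mathbf g$ does not do phase retrieval.
\end{proof}

\section{Density conditions for separated sets and lattices}\label{sec:density}

By Lemma~\ref{lem:trunc} and Theorem~\ref{thm:criterion}, it remains to construct pairing schemes. In the first two proofs, the windows $\phi^\mu_\iota$ must not depend on the sampling point. We begin with the part of the construction that is common to both.

Let $\Lambda$ be $d_0$-separated with $d_0\le1$. Put $k=\lfloor N/2\rfloor$ and $d=d_0/(4N)$. The set
\[
\mathcal A=\Lambda+\{ijd:\ j\in\bbZ,\ |j|\le N\}
\]
is $d$-separated. Let $\nu\ge0$ satisfy $\Lambda+i\nu=\Lambda$; the value $\nu=0$ is always allowed. For $\iota=(\lambda,j)$, set $p_\iota=\lambda+ijd$ and $A_\iota^\sigma=\lambda+O_j^\sigma$, where
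\begin{align*}
&O_j^+=\{ijd,\,-ild\},\quad O_j^-=\{ijd,\,-ild+i\nu\},&&j\in\{2l-1,2l\},\ 1\le l\le k,\\
&O_N^+=O_N^-=\{iNd,\,0,\,i\nu\},&&\text{if $N$ is odd.}
\end{align*}
The last line will be used only with $\nu>1$. For $t\in O_j^\sigma$, put
\[
c_\iota^\sigma(\lambda+t)=b_j^\sigma(t)\,\ee{-2\pi i\re\lambda\,\im t}.
\]
Here $b_j^\sigma(t)=1$, except that $b_{2l}^-(-ild+i\nu)=i$ and, for odd $N$, $b_N^-(i\nu)=i$.

By \eqref{eq:comp} and \eqref{eq:phi}, $\phi^\mu_{(\lambda,j)}$ does not depend on $\lambda$. It is a linear combination, with bounded coefficients, of the Gaussians $U_{t\pm\mu}h_0$. Hence $\ee{-\mu}\phi^\mu_{(\lambda,j)}\to0$ in $\mathcal S(\bbR)$, and so in $M^1$, as $\mu\to\infty$.

The sets $J=\{(\lambda,2l-1),(\lambda,2l)\}$ will be called \emph{ordinary pairs}. For them we take
\[
a_J^+=\lambda-ild,\qquad a_J^-=\lambda-ild+i\nu .
\]
They satisfy (S1) and (S3) for all $T$ and $v$. Condition (S2) holds for all indices.

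\begin{proof}[Proof of Theorem~\ref{thm:separated}]
If $N$ is odd, we add one window and delete it afterwards. So let $N=2k$. Take $\nu=0$ and $v=0$, and let the blocks be the ordinary pairs.

Cut the plane into half-open squares of side $r_0$. Among the pairs whose point $\lambda$ lies in a given square, give the sign $+$ to one half, rounded up, and the sign $-$ to the rest. For large $r_0$,
\[
D^+(Z^\pm)\le\frac k2D^+(\Lambda)+\frac1{r_0^2}=\frac N4D^+(\Lambda)+\frac1{r_0^2}<1 .
\]
So (S4) holds for some $\theta$ and $r$, and we have a pairing scheme for every $T$.

Given $g_1,\dots,g_N$, approximate them by truncated windows $\gamma_1,\dots,\gamma_N$ as in Lemma~\ref{lem:trunc}. By Theorem~\ref{thm:criterion}, the $N$-tuple $\boldsymbol\gamma+\ee{-\mu}\boldsymbol\phi^\mu$ fails stably for all large $\mu$, and it tends to $\boldsymbol\gamma$ as $\mu\to\infty$. This proves density in both topologies.
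\end{proof}

For odd $N$ on a lattice, we pair the measurements of the last window with each other. The function $v$ decides which of the two main points of that window is dominant.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
By Theorem~\ref{thm:separated}, we may assume that $N=2k+1$ with $k\ge1$. A translation of $\Lambda$ amounts to a time-frequency shift of the signals. A rotation of $\Lambda$ amounts to applying a fractional Fourier transform to signals and windows; this fixes $h_0$ and preserves $\mathcal S(\bbR)$ and the norm \eqref{eq:norm}. So we may assume that
\[
\Lambda=i\ell\bbZ+\zeta\bbZ,\qquad\ell>0 .
\]
Write $D=D(\Lambda)$, and fix $\theta>0$ with $ND/4\le1-5\theta$. Let $\nu$ be a large multiple of $\ell$, and put
\[
v(y)=\frac{2\theta\nu^2}\pi\cos\frac{\pi y}\nu,\qquad
S=\bigl\{z:\ \im z\in[-\nu/2,\nu/2)+2\nu\bbZ\bigr\}.
\]
Then $|v''|\le2\pi\theta$ and $v(y+\nu)=-v(y)$. For every $z$, exactly one of $z$ and $z+i\nu$ lies in $S$.

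The blocks are the ordinary pairs and the following ones. If $\lambda$ is within distance $1$ of $\partial S$, then $(\lambda,N)$ is a single index of sign $+$. For every other $\lambda\in\Lambda\cap S$, we form the \emph{new pair}
\[
J=\{(\lambda,N),(\lambda-i\nu,N)\},\qquad a_J^+=a_J^-=\lambda .
\]
These blocks partition the index set, and (S1) holds. For a new pair, the two products in (S3) are $1$ and $-i$. The remaining points that are not private are $\lambda\pm i\nu$, and
\begin{equation}\label{eq:dom}
v(\im\lambda)-v(\im\lambda\pm\nu)=2v(\im\lambda)\ge\frac{4\theta\nu^2}\pi\sin\frac\pi\nu\ge\theta\nu .
\end{equation}

Next we assign signs to the pairs. Define the \emph{color} of $im\ell+m'\zeta\in\Lambda$ to be $m'$ modulo $4k$. Each color class has density $D/(4k)$ and is invariant under translation by $i\nu$.
\begin{itemize}
\item A new pair gets the sign $+$ if $\lambda$ has one of the colors $1,\dots,2k$, and the sign $-$ otherwise.
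\item For an ordinary pair, exactly one of $a_J^+,a_J^-$ lies in $S$. If $\lambda$ has one of the colors $1,\dots,2k-1$, the pair gets the sign $\sigma$ for which $a_J^\sigma\in S$. Otherwise it gets the opposite sign.
\end{itemize}

Fix $\sigma$, and set aside the points of $Z^\sigma$ that come from single indices; they lie within distance $2$ of $\partial S$. The remaining points of $Z^\sigma$ in $S$ lie in
\[
k(2k-1)+2k=k(2k+1)
\]
translates of color classes. Those outside $S$ also lie in $k(2k+1)$ such translates. In both cases the total density is $ND/4$.

If $\nu>2r+4$, then $\partial S$ cuts a disk of radius $r$ into at most two convex pieces. Counting lattice points in these pieces and in the strip of width $4$ around $\partial S$, we get
\[
\#(Z^\sigma\cap B_r(z))\le\frac{ND}4\pi r^2+O(r),
\]
with a constant independent of $\nu$ and $z$. We can thus fix $r$ such that (S4) holds for all large $\nu$.

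Now $d,r,\theta$ are fixed, and Theorem~\ref{thm:criterion} supplies $T$. Choose $\nu>2r+4$ with $\theta\nu\ge T$. By \eqref{eq:dom}, we have a pairing scheme with parameters $(d,r,\theta,T)$. The conclusion follows as in the proof of Theorem~\ref{thm:separated}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}(1)]
Cut the plane into half-open squares of side $r_0$. To each square add at most three auxiliary indices, located in that square and carrying the zero window, so that its number of indices is divisible by $4$. Group the indices of each square into pairs, and give each sign to half of these pairs.

The number of pairs in a square is bounded. So we can give each pair $J=\{\iota,\iota'\}$ three points $a_J,p_\iota,p_{\iota'}$ on one vertical line in its square, in such a way that all these points are distinct and form a separated set $\mathcal A$. Put
\[
v=0,\qquad a_J^\pm=a_J,\qquad A_\iota^\pm=\{a_J,p_\iota\},\qquad A_{\iota'}^\pm=\{a_J,p_{\iota'}\}.
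\]
Let all coefficients be $1$, except that $c_{\iota'}^-(a_J)=i$. Conditions (S1)--(S3) hold for every $T$. For large $r_0$ we have $D^+(Z^\pm)\le ND^+(\Lambda)/4+r_0^{-2}<1$, which gives (S4).

By Lemma~\ref{lem:trunc} and Theorem~\ref{thm:criterion}, the enlarged family is a limit of families that fail stably. Deleting the auxiliary indices finishes the proof.
\end{proof}

Perturbing the sampling points is a known way to obtain uniqueness at high density \cite{GLR2}. For the windows found above, small perturbations cannot help.

\begin{corollary}
Suppose that $(g_1,\dots,g_N)\in(M^1)^N$ fails stably on $\Lambda$. Then there is $\varepsilon>0$ such that these windows do not do phase retrieval on any set $\{\lambda+\zeta_\lambda:\lambda\in\Lambda\}$ with $\sup_\lambda|\zeta_\lambda|\le\varepsilon$.
\end{corollary}

\begin{proof}
We have $|V_gf(\lambda+\zeta)|=|V_{U_\zeta g}f(\lambda)|$. So it suffices to show that
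\[
\int\sup_{|\zeta|\le\varepsilon}|V(U_\zeta g-g)(z)|\rmd z\to0\qquad(\varepsilon\to0)
\]
for $g\in M^1$. By \eqref{eq:comp} and \eqref{eq:conv}, this integral is at most a constant times $\|g\|_{M^1}$ when $\varepsilon\le1$. It tends to $0$ for $g\in\mathcal S(\bbR)$ by dominated convergence, and $\mathcal S(\bbR)$ is dense in $M^1$.
\end{proof}

\section{Optimality of the constant four}\label{sec:sharp}

Above redundancy four, some large squares contain more than four measurements per dimension. We reduce the problem in each of these squares to Proposition~\ref{prop:cehv}. Let $(h_n)_{n\ge0}$ be the orthonormal basis of Hermite functions, and put
\[
\Gamma_{ab}(f)=\langle f,h_a\rangle\overline{\langle f,h_b\rangle}.
\]
Then $f\sim\tilde f$ if and only if $\Gamma_{ab}(f)=\Gamma_{ab}(\tilde f)$ for all $a,b$.

\begin{proof}[Proof of Theorem~\ref{thm:critical}(2)]
For $m\ge1$, let $\mathcal C_m$ be the set of pairs $(f,\tilde f)$ with
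\[
\|f\|_2,\|\tilde f\|_2\le m,\qquad\max_{a,b\le m}|\Gamma_{ab}(f)-\Gamma_{ab}(\tilde f)|\ge1/m .
\]
This set is weakly sequentially compact. Convergence in $\mathcal X(\Lambda,N)$ implies convergence of each window in $L^2(\bbR)$. Hence the families for which some pair in $\mathcal C_m$ has equal measurements form a closed set. The families that do phase retrieval form the complement of the union of these sets, which is a $G_\delta$ set.

To prove density, we may start from a truncated family $\mathbf g$. Choose $\alpha<1$ with $4\alpha^{-2}<ND^+(\Lambda)$, and expand each $U_\lambda g_{\lambda,j}$ as in Proposition~\ref{prop:frame}. The coefficients satisfy
\[
|\langle U_\lambda g_{\lambda,j},U_\zeta\tilde h\rangle|\le C(1+|\zeta-\lambda|)^{-4},
\]
uniformly in $\lambda$ and $j$. Discard the terms with $|\zeta-\lambda|>R$. By \eqref{eq:comp}, this changes $Vg_{\lambda,j}(z)$ by at most $C'R^{-1}(1+|z|)^{-3}$, and so it changes $\mathbf g$ by $O(1/R)$ in norm. We may thus assume that
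\[
U_\lambda g_{\lambda,j}\in\operatorname{span}\{U_\zeta h_0:\ \zeta\in\alpha\bbZ^2,\ |\zeta-\lambda|\le R\}.
\]

We choose squares $Q_1,Q_2,\dots$ recursively. Let $I_n$ be the set of indices $(\lambda,j)$ with $\lambda\in Q_n\setminus(Q_1\cup\dots\cup Q_{n-1})$. Let $\mathcal H_n$ be the span of $h_0,\dots,h_n$ and of all $U_\zeta h_0$ with $\zeta\in\alpha\bbZ^2$ within distance $R$ of $Q_n$. If $Q_n$ has side $\ell$, then
\[
\dim\mathcal H_n\le\alpha^{-2}\ell^2+O(\ell)+n+1 .
\]
The earlier squares contain only finitely many points of $\Lambda$. By the definition of $D^+(\Lambda)$ and the choice of $\alpha$, we can therefore choose $Q_n$ with $\#I_n\ge4\dim\mathcal H_n$.

The vectors $U_\lambda g_{\lambda,j}$, $(\lambda,j)\in I_n$, belong to $\mathcal H_n\subset\mathcal S(\bbR)$. Let $\varepsilon>0$. By Proposition~\ref{prop:cehv}, we can move them within $\mathcal H_n$ so that they do phase retrieval in $\mathcal H_n$. We can do so while the $M^1$ norms of the changes in the windows have sum at most $2^{-n}\varepsilon$. Doing this for every $n$ gives a family $\mathbf g'$ with $\|\mathbf g'-\mathbf g\|\le\varepsilon$.

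If $f$ and $\tilde f$ have the same measurements for $\mathbf g'$, then their orthogonal projections onto $\mathcal H_n$ agree up to a phase. Hence $\Gamma_{ab}(f)=\Gamma_{ab}(\tilde f)$ for $a,b\le n$. Since $n$ is arbitrary, $f\sim\tilde f$.
\end{proof}

For example, three generic windows do not do phase retrieval on $\bbZ^2$, although they provide three times as many samples as an orthonormal basis. On any lattice or separated set, two generic windows require upper density at least $2$, and four generic windows require upper density at least $1$.

\end{document}
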